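\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{assum}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}

\title{A Trust Region Method with Optimal Accuracy\\ for Noisy Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When function and gradient evaluations contain errors bounded by $\eps_f$ and $\eps_g$, trust region methods with a relaxed acceptance test reduce the gradient of a smooth nonconvex function to order $\eps_g+\sqrt{\eps_f}$ along a subsequence. This paper proposes a method that tests groups of steps instead, and that needs no problem constant other than $\eps_f$. Its iterates satisfy $\liminf\|\nabla f(x_k)\|\le\eps_g$, however large $\eps_f$ may be. With a linear model or a simple safeguard, it reaches any tolerance $\eps>\eps_g$ in $O\big(L(D+\eps_f)/(\eps^2-\eps_g^2)\big)$ iterations plus a logarithmic term, where $L$ is the Lipschitz constant of the gradient and $D$ is the initial optimality gap. For $\eps_f\le D$ we prove a matching lower bound for all randomized algorithms. In addition, the entire sequence satisfies $\limsup\|\nabla f(x_k)\|\le\eps_g+4\sqrt{L\eps_f}$, and the method can return a point whose gradient is bounded by a multiple of $\eps_g$ arbitrarily close to $2\eps_g$. Examples show that the order $\sqrt{L\eps_f}$ and the factor $2$ are unavoidable for deterministic methods of this kind.
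\end{abstract}

\section{Introduction}

A trust region method learns how long its steps may be by comparing function values. This frees it from knowing the Lipschitz constant $L$ of the gradient $g=\nabla f$, but it also exposes the method to noise. Once the reduction produced by a step falls below the error in the function, the comparison says nothing about that step.

Sun and Nocedal \cite{SN} considered function errors bounded by $\eps_f$ and gradient errors bounded by $\eps_g$, and added a multiple of $\eps_f$ to both the actual and the predicted reduction. Their main theorem states that the iterates return infinitely often to the region
\begin{equation}\label{eq:C1}
C_1=\Big\{x:\ \|g(x)\|\le (r+1)\eps_g+\tfrac12\sqrt{(r\eps_g)^2+4\nu r^2\big(\tfrac1{c_0}-1\big)(L+L_B)\eps_f}\Big\}.
\end{equation}
Here $L_B$ bounds the model Hessians, $0<c_0<c_2<1$ and $\nu>1$ are parameters of their method, and $r=2/(1-c_2)$. For the values they suggest, the bound in \eqref{eq:C1} is $5\eps_g+\sqrt{4\eps_g^2+288(L+L_B)\eps_f}$. Their second theorem shows that, after the first visit, $f(x_k)$ stays below $\sup_{C_1}f$ plus a margin. That margin is at least $4\eps_f$.

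In this paper we strengthen both theorems, under the same assumptions and with the same information about the problem. We use the fact that the error in a difference of two function values is at most $2\eps_f$, no matter how many steps separate the two points. Our method therefore postpones its test until the steps taken should together have produced a visible reduction. Writing $D$ for the initial optimality gap, we prove the following.
\begin{enumerate}
\item The iterates satisfy $\liminf\|g(x_k)\|\le\eps_g$ (Theorem~\ref{thm:main}). Thus the term in $\eps_f$ disappears from \eqref{eq:C1}, and the coefficient of $\eps_g$ becomes $1$.
\item Every tolerance $\eps>\eps_g$ is reached within an explicit number of iterations. With a linear model, or with any model and a safeguard, this number is of order $L(D+\eps_f)/(\eps^2-\eps_g^2)$, apart from an additive logarithm (Corollary~\ref{cor:safe}). For $0<\eps_f\le D$ no algorithm achieves a better order, even if it is randomized and knows all the constants (Theorem~\ref{thm:lower}).
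\item The entire sequence satisfies $\limsup\|g(x_k)\|\le\eps_g+4\sqrt{L\eps_f}$, and $f(x_k)$ never exceeds an earlier value by more than $4\eps_f$ (Theorem~\ref{thm:all}). In the presence of noise, the iterates therefore eventually stay in $C_1$. The order $\sqrt{L\eps_f}$ in this statement cannot be improved (Theorem~\ref{thm:limsup}).
\item The method can identify an iterate whose true gradient is at most $(2+\delta)\eps_g$, for any prescribed $\delta>0$, up to a term that vanishes as the run proceeds (Theorem~\ref{thm:out}). No deterministic algorithm can guarantee a factor below $2$ (Proposition~\ref{prop:two}).
\end{enumerate}

Earlier work is discussed next. Section~\ref{sec:alg} states the algorithm and Section~\ref{sec:conv} analyzes it. Section~\ref{sec:sharp} contains the lower bounds, together with an example showing that the first result above is false for the algorithm of \cite{SN}. Section~\ref{sec:final} lists what remains open.

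\subsection{Literature Review}

Trust region methods with inexact gradients were studied in \cite{Carter}, where the error is controlled relative to the size of the gradient. For errors that do not diminish, the usual remedy is to relax the sufficient decrease condition at every step. This was done for line searches in \cite{BBN,BCS21} and for trust regions in \cite{SN,CBS}. The analysis in \cite{CBS} adds an $O(\eps^{-2})$ complexity bound and covers probabilistic oracles that are more general than ours, but it still requires $\eps$ to exceed a threshold of order $\eps_g+\sqrt{\eps_f}$. The accuracy at termination in \cite{BGMT} also depends on the noise in the function. A recent survey is \cite{BCS26}.

Methods that never evaluate the function are of course unaffected by $\eps_f$. The gradient method with steplength $1/L$ satisfies $\min_{k<N}\|g(x_k)\|^2\le\eps_g^2+2LD/N$ by a standard argument; see e.g.\ \cite{AS}. The level $\eps_g$ is therefore not new when $L$ is known, and we borrow the identity on which that argument rests. Adagrad-type methods \cite{WWB,GJT} do not need $L$, but their complexity bounds are not proportional to $LD$ unless a scale parameter is tuned to the problem.

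Two recent adaptive methods each handle one of the two errors. The regularized quasi-Newton method of \cite{HMT} reaches every tolerance in $O(\eps^{-2})$ iterations despite noise in the function, and its analysis assumes exact gradients. The backtracking method of \cite{VTG} adapts to unknown gradient errors and assumes exact function values; its guaranteed accuracy is a multiple of $\eps_g$ that grows when $L$ is initially underestimated. Both errors are allowed in \cite{PKS}, under the Polyak--{\L}ojasiewicz condition. We know of no earlier method that faces both errors, knows neither $L$ nor $\eps_g$, and matches the accuracy and the order of complexity of the tuned gradient method.

The components of our algorithm have a long history. Judging several steps together, and returning to an earlier point on failure, is the watchdog technique of \cite{CPLP}; ratios accumulated over several trust region steps appear in \cite{Toint}. Our radius is the length of a Polyak step \cite{Polyak} for a target reduction. Halving such a target and restarting from the best point is familiar from level methods for convex problems \cite{GK}.

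For exact oracles, the lower bound $\Omega(LD/\eps^2)$ was established in \cite{CDHS}, and our proof of Theorem~\ref{thm:lower} is a reduction to it. The work closest to that theorem is \cite{SB}, which gives lower bounds for zero-respecting algorithms that receive biased stochastic derivatives. Our bound applies to all randomized algorithms and grants them function values of any positive accuracy. Our one-dimensional examples use the standard device of altering a function where it has not been sampled; see e.g.\ \cite{CBSa}.

\section{Problem Statement and Algorithm}\label{sec:alg}

We wish to minimize a smooth function $f:\R^n\to\R$ with gradient $g$, using only approximations $\tilde f$ and $\tilde g$ such that
\begin{equation}\label{eq:noise}
|\tilde f(x)-f(x)|\le\eps_f,\qquad \|\tilde g(x)-g(x)\|\le\eps_g\qquad\text{for all }x\in\R^n .
\end{equation}
Norms are Euclidean, and we abbreviate $g_k=g(x_k)$ and $\tilde g_k=\tilde g(x_k)$. At the iterate $x_k$, the step $p_k$ is an approximate solution of the usual subproblem
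\begin{equation}\label{eq:sub}
\min_{\|p\|\le\Delta_k}\ m_k(p)=\tilde f(x_k)+\tilde g_k^Tp+\tfrac12p^T\tilde B_kp ,
\end{equation}
where $\tilde B_k$ is a symmetric matrix. We call $z_k=x_k+p_k$ the trial point.

The iterations are grouped into \emph{cycles}, indexed by $j$. Cycle $j$ starts from the point $y_j$ with the lowest value of $\tilde f$ found so far. It has a \emph{target} $w_j>0$, which is the first-order reduction that each of its steps aims for. Its nominal length and its radii are
\begin{equation}\label{eq:radius}
t_j=\max\Big\{1,\Big\lceil\frac{2\eps_f}{c\,w_j}\Big\rceil\Big\},\qquad
\Delta_k=\frac{w_j}{\max\{\|\tilde g_k\|,\sqrt{\kappa w_j}\}},
\end{equation}
where $c$ and $\kappa$ are positive parameters. For every iteration $k$ of cycle $j$, these definitions give
\begin{equation}\label{eq:basic}
\frac{2\eps_f}{c}\le t_jw_j\le w_j+\frac{2\eps_f}{c},\qquad
\|\tilde g_k\|\Delta_k\le w_j,\qquad \Delta_k\le\sqrt{w_j/\kappa}.
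\end{equation}
The cycle is judged as a whole, through the ratio of the observed reduction to the total target,
\begin{equation}\label{eq:ratio}
\rho_j=\frac{\tilde f(y_j)-\tilde f(y_{j+1})}{t_jw_j}.
\end{equation}
This ratio needs no relaxation, because by \eqref{eq:basic} its denominator is always large compared with $\eps_f$.

\medskip
\begin{algorithm}[H]
\caption{Trust Region Algorithm with a Postponed Test}\label{alg}
Choose $x_0$, constants $0<c\le\frac14$ and $\kappa>0$, and $w_0>0$ with $w_0\ge2\eps_f/c$\;
Set $y_0=x_0$ and $k\leftarrow0$\;
\For{$j=0,1,2,\dots$}{
  Set $x\leftarrow y_j$ and $y\leftarrow y_j$, and define $t_j$ by \eqref{eq:radius}\;
  \For{$i=1,\dots,t_j$}{
    Set $x_k=x$, evaluate $\tilde g_k$, and define $\Delta_k$ by \eqref{eq:radius}\;
    Obtain $p_k$ from \eqref{eq:sub}, and evaluate $\tilde f$ at $z_k=x_k+p_k$\;
    Set $x\leftarrow z_k$ and then $k\leftarrow k+1$\;
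    \lIf{$\tilde f(x)<\tilde f(y)$}{$y\leftarrow x$}
    \lIf{$\tilde f(x)>\tilde f(y)+2\eps_f$}{leave the inner loop (\emph{exit test})}
  }
  Set $y_{j+1}=y$ and compute $\rho_j$ from \eqref{eq:ratio}\;
  \leIf{$\rho_j\ge c$}{$w_{j+1}=2w_j$}{$w_{j+1}=w_j/2$}
}
\end{algorithm}
\medskip

We say that cycle $j$ is \emph{successful} if $\rho_j\ge c$, and we denote the set of successful cycles by $\cS$. An iteration costs one function evaluation, one gradient evaluation and one subproblem. While $w_j\ge2\eps_f/c$, a cycle consists of a single step, which is kept if it lowers $\tilde f$. Longer cycles occur only when the target has dropped to the level of the noise.

The default value of $c$ is $\frac14$. The parameter $\kappa$ only limits the radius when $\tilde g_k$ is nearly zero. It enters our bounds through the sum $L+\kappa$, so it can be taken as small as one likes; the orders of complexity quoted in this paper refer to $\kappa\le L$.

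\section{Global Convergence Analysis}\label{sec:conv}

The analysis rests on one observation. If the target is small and the gradient exceeds $\eps_g$, then each step reduces the \emph{true} function by half the target, although the algorithm cannot see this. Over a cycle, these reductions add up to more than the noise can conceal. Hence a cycle with a small target can fail only by passing through a point with a small gradient.

Our assumptions are those of \cite{SN}. The first two concern the problem.

\begin{assum}\label{a1}
There is $L>0$ such that $\|g(x)-g(x')\|\le L\|x-x'\|$ for all $x,x'\in\R^n$.
\end{assum}
\begin{assum}\label{a2}
The approximations $\tilde f$ and $\tilde g$ obey \eqref{eq:noise}.
\end{assum}

\noindent The next two concern the model and the step. Recall that the Cauchy step $p_k^c$ minimizes $m_k$ along the direction $-\tilde g_k$ within the trust region; we set $p_k^c=0$ if $\tilde g_k=0$.

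\begin{assum}\label{a3}
For some $L_B\ge0$, we have $\|\tilde B_k\|\le L_B$ at every iteration.
\end{assum}
\begin{assum}\label{a4}
Every step satisfies $\|p_k\|\le\Delta_k$ and $m_k(p_k)\le m_k(p_k^c)$.
\end{assum}

\noindent Dogleg steps, Newton-CG steps and exact solutions of \eqref{eq:sub} all qualify \cite{NW}. The last assumption holds whenever $f$ is bounded below.

\begin{assum}\label{a5}
The quantity $D=f(x_0)-\inf_kf(x_k)$ is finite.
\end{assum}

\noindent These five assumptions are in force throughout this section, unless stated otherwise.

\subsection{Properties of the Step}

To obtain the coefficient $1$ in front of $\eps_g$, we need to know the direction of the step. The first lemma quantifies the fact, also exploited in \cite{Carter}, that trust region steps turn towards $-\tilde g_k$ as the radius shrinks.

\begin{lemma}[Direction of the Step]\label{lem:dir}
Suppose that $\tilde g_k\ne0$, and let $\bar p_k=-\Delta_k\tilde g_k/\|\tilde g_k\|$. Then
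\[
\|p_k-\bar p_k\|\le 2L_B\Delta_k^2/\|\tilde g_k\| .
\]
\end{lemma}
\begin{proof}
Since $m_k(p_k)\le m_k(p_k^c)\le m_k(\bar p_k)$, we have
\[
\tilde g_k^T(p_k-\bar p_k)\le\tfrac12(\bar p_k-p_k)^T\tilde B_k(\bar p_k+p_k)\le L_B\Delta_k\|p_k-\bar p_k\| .
\]
Since $\|p_k\|\le\|\bar p_k\|$, we also have
\[
\|p_k-\bar p_k\|^2\le2\bar p_k^T(\bar p_k-p_k)=\frac{2\Delta_k}{\|\tilde g_k\|}\,\tilde g_k^T(p_k-\bar p_k).
\]
The result follows by combining the two inequalities.
\end{proof}

We call an iteration $k$ of cycle $j$ \emph{productive} if
\[
f(x_k)-f(z_k)\ge2c\,w_j .
\]
For $\eps>\eps_g$ we define the threshold
\begin{equation}\label{eq:W}
W(\eps)=\left[\frac{L+\kappa}{\eps^2-\eps_g^2}+\frac{4L_B}{(\eps-\eps_g)^2}\right]^{-1},
\end{equation}
which is an increasing function of $\eps$.

\begin{lemma}[True Function Reduction]\label{lem:red}
An iteration $k$ of cycle $j$ is productive in each of the following cases:
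\begin{enumerate}
\item[(a)] $\|g_k\|\ge\eps$ and $w_j\le W(\eps)$, for some $\eps>\eps_g$;
\item[(b)] $(1-2c)\|\tilde g_k\|\ge\eps_g+\tau$ and $w_j\le\tau^2/(L+\kappa+4L_B)$, for some $\tau>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $a=\|\tilde g_k\|$, $\gamma=\|g_k\|$ and $w=w_j$. In both cases $a>0$. By Assumption~\ref{a1}, Lemma~\ref{lem:dir} and the bound $a\Delta_k\le w$,
\begin{align}
f(x_k)-f(z_k)&\ge-g_k^T\bar p_k-\gamma\|p_k-\bar p_k\|-\tfrac L2\Delta_k^2\notag\\
&\ge\frac{\Delta_k}{2a}\Big[2g_k^T\tilde g_k-4L_B\gamma\Delta_k-La\Delta_k\Big]\notag\\
&\ge\frac{\Delta_k}{2a}\Big[2g_k^T\tilde g_k-\Big(L+4L_B\frac\gamma a\Big)w\Big].\label{eq:descent}
\end{align}

\noindent\textbf{Case (a).} By \eqref{eq:noise},
\[
2g_k^T\tilde g_k=a^2+\gamma^2-\|\tilde g_k-g_k\|^2\ge a^2+\gamma^2-\eps_g^2 .
\]
Since $w\le W(\eps)\le W(\gamma)$ and $a\ge\gamma-\eps_g$, we have
\[
\gamma^2-\eps_g^2\ge\Big(L+\kappa+4L_B\frac{\gamma+\eps_g}{\gamma-\eps_g}\Big)w\ge\Big(L+\kappa+4L_B\frac\gamma a\Big)w .
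\]
Substituting these two bounds in \eqref{eq:descent} and recalling \eqref{eq:radius}, we obtain
\[
f(x_k)-f(z_k)\ge\frac{\Delta_k}{2a}(a^2+\kappa w)=\frac w2\cdot\frac{a^2+\kappa w}{a\max\{a,\sqrt{\kappa w}\}}\ge\frac w2\ge2cw .
\]

\noindent\textbf{Case (b).} Here $a\ge\tau\ge\sqrt{\kappa w}$, so that $\Delta_k=w/a$. Moreover $\gamma\le a+\eps_g\le2a$, and
\[
g_k^T\tilde g_k\ge a(a-\eps_g)\ge a(2ca+\tau)\ge2ca^2+\tau^2 .
\]
Since $(L+8L_B)w\le2\tau^2$, inequality \eqref{eq:descent} gives
\[
f(x_k)-f(z_k)\ge\frac w{2a^2}\big[4ca^2+2\tau^2-(L+8L_B)w\big]\ge2cw .\qedhere
\]
\end{proof}

\subsection{Reduction of the Noisy Function}

The function error played no role in Lemma~\ref{lem:red}. It enters now, and only once per cycle.

\begin{lemma}[Increase of the Target]\label{lem:succ}
If all the iterations of a cycle are productive, then the cycle is successful.
\end{lemma}
\begin{proof}
Let $j$ be the cycle. The true function decreases along the sequence formed by $y_j$ and the trial points of the cycle. Whenever the exit test is made, $x$ is the latest of these points, and $y$ is either $x$ or an earlier one. Hence $f(x)\le f(y)$, and so $\tilde f(x)\le\tilde f(y)+2\eps_f$. The cycle therefore performs all of its $t_j$ iterations. If $z$ is its last trial point, then by \eqref{eq:noise} and \eqref{eq:basic},
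\[
\tilde f(y_j)-\tilde f(y_{j+1})\ge\tilde f(y_j)-\tilde f(z)\ge2c\,t_jw_j-2\eps_f\ge c\,t_jw_j .\qedhere
\]
\end{proof}

On the other hand, only a finite amount of success is possible.

\begin{lemma}[Decay of the Target]\label{lem:decay}
We have
\begin{equation}\label{eq:sum}
\sum_{j\in\cS}t_jw_j\le\frac{D+2\eps_f}{c}.
\end{equation}
Moreover $w_j\to0$, and infinitely many cycles are unsuccessful.
\end{lemma}
\begin{proof}
The values $\tilde f(y_j)$ never increase, and they drop by at least $c\,t_jw_j$ in a successful cycle. Each $y_j$ is an iterate, so $\tilde f(y_0)-\tilde f(y_j)\le D+2\eps_f$. This proves \eqref{eq:sum}.

Next, $w_{j+1}-\frac12w_j$ equals $\frac32w_j$ if $j\in\cS$, and zero otherwise. Summing over $j<J$ gives
\[
\sum_{j=0}^{J}w_j\le w_0+\frac12\sum_{j=0}^{J}w_j+\frac32\sum_{j\in\cS}w_j .
\]
By \eqref{eq:sum}, the series $\sum_jw_j$ converges. Thus $w_j\to0$, which requires the target to be halved infinitely often.
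\end{proof}

\subsection{Total Length of the Cycles}

The work done in an unsuccessful cycle may be discarded. We now show that this work is comparable to that of the successful cycles, apart from a geometric sum. For $\bar w>0$, let
\begin{equation}\label{eq:N}
\cN(\bar w)=\frac{4(D+4\eps_f)}{c\,\bar w}+2\Big|\log_2\frac{w_0}{\bar w}\Big|+2 .
\end{equation}

\begin{lemma}[Counting the Iterations]\label{lem:count}
Let $\bar w>0$ and $J\ge0$. If every cycle $j<J$ with $w_j\le\bar w$ is successful, then $\sum_{j=0}^Jt_j\le\cN(\bar w)$.
\end{lemma}
\begin{proof}
Let $\ell_+=\max\{0,\log_2(\bar w/w_0)\}$ and $\ell_-=\max\{0,\log_2(w_0/\bar w)\}$. For each $j<J$, the hypothesis implies that $w_{j+1}=2w_j$ or $w_{j+1}>\bar w/2$. By induction on $j$, it follows that
\begin{equation}\label{eq:floor}
w_j>\bar w/2\quad\text{or}\quad w_j=2^jw_0,\qquad j=0,\dots,J .
\end{equation}
We split $\{0,\dots,J\}$ into three sets. The set $I_1$ consists of the successful cycles $j<J$. Any other index $j$, including $J$, belongs to $I_2$ if $w_i<w_j$ for some $i<j$, and to $I_3$ otherwise.

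\medskip\noindent\textbf{The set $I_1$.}
By \eqref{eq:sum}, the cycles in $I_1$ with $w_j>\bar w/2$ have total nominal length at most $2(D+2\eps_f)/(c\bar w)$. For the remaining ones, \eqref{eq:floor} gives $2^{j+1}\le\bar w/w_0$, so there are at most $\ell_+$ of them. Each has $t_j=1$, because $w_j\ge w_0\ge2\eps_f/c$. Hence
\begin{equation}\label{eq:I1}
\sum_{j\in I_1}t_j\le\frac{2(D+2\eps_f)}{c\,\bar w}+\ell_+ .
\end{equation}

\noindent\textbf{The set $I_2$.}
For $j\in I_2$, let $\pi(j)$ be the largest $i<j$ with $w_i<w_j$. Then $w_{\pi(j)+1}\ge w_j>w_{\pi(j)}$, so $\pi(j)\in I_1$. Since any two targets differ by a power of two, $w_{\pi(j)}=w_j/2$, and therefore $t_j\le t_{\pi(j)}$.

The map $\pi$ is injective. Indeed, suppose that $j<j'$ and $\pi(j)=\pi(j')$, so that $w_j=w_{j'}$. As $j<J$ and $j\notin I_1$, cycle $j$ is unsuccessful, and $w_{j+1}<w_{j'}$. This forces $j+1<j'$ and $\pi(j')\ge j+1>\pi(j)$, a contradiction. Consequently
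\begin{equation}\label{eq:I2}
\sum_{j\in I_2}t_j\le\sum_{j\in I_1}t_j .
\end{equation}

\noindent\textbf{The set $I_3$.}
If $j<j'$ both lie in $I_3$, then $w_{j'}\le w_{j+1}=w_j/2$. The targets of the cycles in $I_3$ are thus distinct numbers of the form $2^{-q}w_0$, with $q\ge0$ an integer. If $q=0$, then $t_j=1$. The targets with $q\ge1$ exceed $\bar w/2$ by \eqref{eq:floor}. There are therefore at most $\ell_-+1$ of them, and their reciprocals sum to at most $4/\bar w$. Since $t_j\le1+2\eps_f/(cw_j)$, we obtain
\begin{equation}\label{eq:I3}
\sum_{j\in I_3}t_j\le2+\ell_-+\frac{8\eps_f}{c\,\bar w}.
\end{equation}
The lemma follows from \eqref{eq:I1}, \eqref{eq:I2} and \eqref{eq:I3}.
\end{proof}

\subsection{Global Convergence Theorems}

We present three theorems. They concern, in turn, the best iterates, the entire sequence, and the point returned to the user. The tolerance $\eps$ below is not an input of the algorithm, so a single run satisfies the bound for all values of $\eps$ at once.

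\begin{theorem}[Convergence to the Level of the Gradient Error]\label{thm:main}
Under Assumptions~\ref{a1}--\ref{a5}, the iterates of Algorithm~\ref{alg} satisfy
\begin{equation}\label{eq:liminf}
\liminf_{k\to\infty}\|g_k\|\le\eps_g .
\end{equation}
Moreover, for every $\eps>\eps_g$, we have $\|g_k\|<\eps$ for some index
\begin{equation}\label{eq:complexity}
k\le\cN(W(\eps))=\frac{4(D+4\eps_f)}{c}\left[\frac{L+\kappa}{\eps^2-\eps_g^2}+\frac{4L_B}{(\eps-\eps_g)^2}\right]+2\Big|\log_2\frac{w_0}{W(\eps)}\Big|+2 .
\end{equation}
\end{theorem}
\begin{proof}
Fix $\eps>\eps_g$. Lemmas~\ref{lem:red}(a) and~\ref{lem:succ} show that
\begin{equation}\label{eq:key}
\text{every unsuccessful cycle with $w_j\le W(\eps)$ contains an iterate with $\|g_k\|<\eps$.}
\end{equation}
By Lemma~\ref{lem:decay} there are infinitely many such cycles. As $\eps>\eps_g$ is arbitrary, \eqref{eq:liminf} follows.

Now suppose that $\|g_k\|\ge\eps$ for $k=0,\dots,N-1$, where $N\ge1$, and let $J$ be the cycle that contains iteration $N-1$. By \eqref{eq:key}, the hypothesis of Lemma~\ref{lem:count} holds with $\bar w=W(\eps)$. Therefore $N\le\sum_{j=0}^Jt_j\le\cN(W(\eps))$, which proves \eqref{eq:complexity}.
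\end{proof}

For the linear model, $\tilde B_k=0$, the second term in the brackets of \eqref{eq:complexity} is absent. A safeguard removes it for every model.

\begin{corollary}[Complexity Independent of the Model]\label{cor:safe}
Modify Algorithm~\ref{alg} as follows. If $\rho_j<c$, run the inner loop a second time, starting from $x=y$ and using $\tilde B_k=0$ and $p_k=p_k^c$; then recompute $y_{j+1}$ and $\rho_j$ before updating the target. Suppose that Assumptions~\ref{a1}, \ref{a2} and~\ref{a5} hold. Then, whatever steps are taken in the first passes, for every $\eps>\eps_g$ we have $\|g_k\|<\eps$ for some index
\begin{equation}\label{eq:safe}
k\le\frac{8(L+\kappa)(D+4\eps_f)}{c\,(\eps^2-\eps_g^2)}+4\Big|\log_2\frac{(L+\kappa)w_0}{\eps^2-\eps_g^2}\Big|+4 .
\end{equation}
\end{corollary}
\begin{proof}
Let $\bar w=(\eps^2-\eps_g^2)/(L+\kappa)$. Lemma~\ref{lem:red}(a) applies to the iterations of a second pass with $L_B=0$. Such a pass starts from a point $y$ with $\tilde f(y)\le\tilde f(y_j)$, so the proof of Lemma~\ref{lem:succ} shows that the cycle is successful if all the iterations of its second pass are productive. Thus \eqref{eq:key} holds with $\bar w$ in place of $W(\eps)$. The proofs of Lemmas~\ref{lem:decay} and~\ref{lem:count} do not depend on how the steps are chosen, and a cycle now has at most $2t_j$ iterations. The last paragraph of the previous proof gives $k\le2\cN(\bar w)$, which is \eqref{eq:safe}.
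\end{proof}

\noindent\emph{Remark.} An overestimate of $\eps_f$ increases the bound \eqref{eq:complexity} but leaves \eqref{eq:liminf} intact. One can therefore do without $\eps_f$ altogether. Choose any $e>0$ and run copies $i=1,2,\dots$ of the algorithm, where copy $i$ uses $2^ie$ in place of $\eps_f$. In round $q=1,2,\dots$, perform one iteration of each copy for which $i^2$ divides $q$. Theorem~\ref{thm:main} applies to the first copy $i$ with $2^ie\ge\eps_f$. When that copy has made $N$ iterations, all copies together have made at most $\frac{\pi^2}{6}i^2N$, so the overhead is a squared logarithm of $\eps_f/e$.

\medskip
The next theorem controls the iterates between their visits to the region $\|g\|<\eps$.

\begin{theorem}[Convergence of the Entire Sequence]\label{thm:all}
Under Assumptions~\ref{a1}--\ref{a5}, Algorithm~\ref{alg} satisfies
\begin{equation}\label{eq:level}
f(x_k)\le\min_{i\le k}f(x_i)+4\eps_f\qquad\text{for all }k,
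\end{equation}
and
\begin{equation}\label{eq:limsup}
\limsup_{k\to\infty}\ \max\{\|g(x_k)\|,\|g(z_k)\|\}\le\eps_g+2\sqrt{L\eps_f/c}.
\end{equation}
\end{theorem}
\begin{proof}
At the start of iteration $k$, the point $y$ minimizes $\tilde f$ over the set $\{x_0,z_0,\dots,z_{k-1}\}$, which contains $x_0,\dots,x_k$. Either $x_k=y$, or $x_k$ is a trial point that has just passed the exit test without ending the cycle. In both cases $\tilde f(x_k)\le\tilde f(y)+2\eps_f\le\tilde f(x_i)+2\eps_f$ for all $i\le k$. Together with \eqref{eq:noise}, this gives \eqref{eq:level}.

To prove \eqref{eq:limsup}, fix $\tau>0$ and define
\[
\eps=\eps_g+\tau,\qquad v(x)=\max\{0,\|g(x)\|-\eps\}.
\]
By Lemma~\ref{lem:decay}, there is $j_0$ such that $w_j\le W(\eps)$ and $L\sqrt{w_j/\kappa}\le\tau$ for all $j\ge j_0$. Let $k$ be an iteration of such a cycle $j$. By \eqref{eq:basic}, $\|g(z_k)-g_k\|\le L\Delta_k\le\tau$. Hence both $v(x_k)$ and $v(z_k)$ are at most $\max\{0,\|g_k\|-\eps_g\}\le\|\tilde g_k\|$, and they differ by at most $L\Delta_k$. It follows that
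\begin{equation}\label{eq:vstep}
|v(z_k)^2-v(x_k)^2|\le2L\|\tilde g_k\|\Delta_k\le2Lw_j .
\end{equation}

Let $x$ be an iterate or a trial point of a cycle $j\ge j_0$, and let $j'$ be the first unsuccessful cycle with $j'\ge j$. By \eqref{eq:key}, cycle $j'$ contains an iterate $x'$ with $v(x')=0$. The points of any cycle $i$ form a path of at most $t_i$ steps that starts at $y_i$ and contains $y_{i+1}$. We can therefore travel from $x$ to $x'$ along at most $t_i$ steps of each cycle $i=j,\dots,j'$, traversed in either direction. Summing \eqref{eq:vstep} along this route and applying \eqref{eq:basic} to cycle $j'$, we obtain
\[
v(x)^2\le2L\Big(\sum_{i\in\cS,\ i\ge j}t_iw_i+w_{j'}+\frac{2\eps_f}{c}\Big).
\]
By Lemma~\ref{lem:decay}, the right hand side tends to $4L\eps_f/c$ as $j\to\infty$. The left hand side of \eqref{eq:limsup} is thus at most $\eps_g+\tau+2\sqrt{L\eps_f/c}$, and $\tau>0$ is arbitrary.
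\end{proof}

Let us compare this theorem with \cite{SN}. For every admissible choice of the parameters in \eqref{eq:C1}, we have $r>2$ and
\[
\nu r^2\Big(\frac1{c_0}-1\Big)>\frac{4}{c_0(1-c_0)}\ge16 .
\]
Unless $\eps_f=\eps_g=0$, the bound that defines $C_1$ is therefore strictly larger than $\eps_g+4\sqrt{L\eps_f}$, which is the right hand side of \eqref{eq:limsup} for $c=\frac14$. All but finitely many iterates of Algorithm~\ref{alg} then lie in $C_1$. Likewise, \eqref{eq:level} implies the level set bound of \cite{SN}, and it remains informative when $f$ is unbounded on $C_1$.

Theorem~\ref{thm:main} does not say which iterate has a small gradient, since $g_k$ is not observed. We now bound the gradient at a point that the algorithm can identify.

\begin{theorem}[Accuracy of the Returned Point]\label{thm:out}
Under Assumptions~\ref{a1}--\ref{a5}, let $\hat x_N$ be an iterate with the smallest value of $\|\tilde g_k\|$ among $x_0,\dots,x_N$. If $\tau>0$ and $N\ge\cN\big(\tau^2/(L+\kappa+4L_B)\big)$, then
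\[
\|g(\hat x_N)\|\le\Big(1+\frac1{1-2c}\Big)\eps_g+\frac{\tau}{1-2c}.
\]
\end{theorem}
\begin{proof}
Let $\bar w=\tau^2/(L+\kappa+4L_B)$, and let $J$ be the cycle that contains iteration $N$. Suppose that $(1-2c)\|\tilde g_k\|\ge\eps_g+\tau$ for $k=0,\dots,N$. By Lemmas~\ref{lem:red}(b) and~\ref{lem:succ}, the hypothesis of Lemma~\ref{lem:count} holds. Then $N+1\le\sum_{j=0}^Jt_j\le\cN(\bar w)$, a contradiction. Hence $\|\tilde g(\hat x_N)\|<(\eps_g+\tau)/(1-2c)$, and \eqref{eq:noise} completes the proof.
\end{proof}

The coefficient of $\eps_g$ equals $3$ for $c=\frac14$ and tends to $2$ as $c\to0$.

\section{Sharpness of the Results}\label{sec:sharp}

We first show that a change of algorithm was needed to obtain Theorem~\ref{thm:main}. We then give a lower bound for each of the three theorems. In these bounds, an \emph{algorithm} is any rule that chooses query points one at a time and receives $\tilde f$ and $\tilde g$ at each of them. Its choices may depend on the earlier answers and, if it is randomized, on a random seed. The query points of Algorithm~\ref{alg} are $x_0,z_0,z_1,\dots$.

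\subsection{Stagnation of the Relaxed Ratio Test}

The method of \cite{SN} accepts the step and enlarges the radius whenever
\[
\frac{\tilde f(x_k)-\tilde f(x_k+p_k)+r\eps_f}{m_k(0)-m_k(p_k)+r\eps_f}>c_2,\qquad\text{where } r=\frac2{1-c_2}.
\]
Let $\eps_f>0$, $f(x)=\frac L2x^2$ and $\tilde B_k=L/2$, and let the evaluations happen to be exact. Start from $x_0=\sqrt{2\eps_f/L}$ with $\Delta_0\ge2x_0$. The solution of the subproblem is $p_0=-2x_0$. It gives no actual reduction, and its predicted reduction is $Lx_0^2=2\eps_f$. The ratio equals $r/(r+2)=1/(2-c_2)$, which exceeds $c_2$. Thus $x_1=-x_0$, and by symmetry the iterates alternate between $x_0$ and $-x_0$. For every choice of the parameters we have $|g_k|=\sqrt{2L\eps_f}$ for all $k$, although $\eps_g=0$. No sharper analysis of that method can remove the term in $\eps_f$ from \eqref{eq:C1}.

\subsection{A Lower Bound on the Number of Evaluations}

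We use the following consequence of Theorem~2 in \cite{CDHS}, for derivatives of order $p=1$.

\begin{proposition}[Carmon, Duchi, Hinder and Sidford]\label{prop:cdhs}
There is a numerical constant $c_*>0$ with the following property. Given $L,D',\sigma>0$ and a positive integer $N<c_*LD'/\sigma^2$, there is a dimension $d$ such that, for every randomized algorithm on $\R^d$ that receives exact values and gradients, there is a function $h:\R^d\to\R$ with $L$-Lipschitz gradient and $h(0)-\inf h\le D'$ for which, with probability at least $\frac12$, the first $N$ query points all satisfy $\|\nabla h\|>\sigma$.
\end{proposition}

To this function we add a component that the noise conceals. Its values are tiny, while its gradient has norm close to $\eps_g$ at all the points that the algorithm is likely to examine.

\begin{theorem}[Optimality of the Complexity Bound]\label{thm:lower}
Let $L,D,\eps_f>0$ and $0\le\eps_g<\eps$, with $\eps_g^2\le LD/8$. Let $N$ be a positive integer such that
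\[
N<\frac{c_*}{4}\,\frac{LD}{\eps^2-\eps_g^2}.
\]
Then there is a dimension $n$ with the following property. For every randomized algorithm on $\R^n$, which may depend on all these constants, there are a function $f$ with $L$-Lipschitz gradient and $f(0)-\inf f\le D$, and approximations satisfying \eqref{eq:noise}, for which, with probability at least $\frac14$, the first $N$ query points all satisfy $\|g\|>\eps$.
\end{theorem}
\begin{proof}
Let $s=\sqrt{\eps^2-\eps_g^2}$, and let $d$ be given by Proposition~\ref{prop:cdhs} with $D'=D/2$ and $\sigma=\sqrt2\,s$. If $\eps_g\le s$, then $\sigma\ge\eps$, and the proposition gives the result with $n=d$ and exact evaluations. Assume then that $\eps_g>s$, and let $b=\sqrt{\eps_g^2-s^2/2}$.

\medskip\noindent\textbf{The concealed component.}
For a positive integer $m$ and $\theta\in[0,2\pi)^m$, define $\phi_\theta:\R^m\to\R$ by
\[
\phi_\theta(v)=\frac{2b^2}{Lm}\sum_{l=1}^m\sin(\omega v^{(l)}+\theta^{(l)}),\qquad\omega=\frac Lb\sqrt{\frac m2}.
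\]
Its Hessian is diagonal with entries in $[-L,L]$. Furthermore,
\[
|\phi_\theta(v)|\le\frac{2b^2}{L}\le\frac D4,\qquad
\|\nabla\phi_\theta(v)\|^2=\frac{2b^2}{m}\sum_{l=1}^m\cos^2(\omega v^{(l)}+\theta^{(l)}).
\]
We say that $v$ is \emph{$\theta$-typical} if
\begin{equation}\label{eq:typical}
|\phi_\theta(v)|\le\eps_f\qquad\text{and}\qquad\eps_g^2-s^2\le\|\nabla\phi_\theta(v)\|^2\le\eps_g^2 .
\end{equation}
The second condition says that $\|\nabla\phi_\theta(v)\|^2$ is within $s^2/2$ of $b^2$.

Fix $v$, and let $\theta$ be uniformly distributed. Then $\phi_\theta(v)$ has mean $0$ and variance $2b^4/(L^2m)$, while $\|\nabla\phi_\theta(v)\|^2$ has mean $b^2$ and variance $b^4/(2m)$. By Chebyshev's inequality, $v$ fails to be $\theta$-typical with probability at most
\[
\frac{2b^4}{m}\Big(\frac1{L^2\eps_f^2}+\frac1{s^4}\Big).
\]
We choose $m$ so that this quantity is at most $1/(4N)$, and we set $n=d+m$.

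\medskip\noindent\textbf{The reduction.}
Let $A$ be an algorithm on $\R^n$, and write its query points as $(u,v)\in\R^d\times\R^m$. We obtain an algorithm $A'$ for functions $h$ on $\R^d$ by simulating $A$: when $A$ asks for $(u,v)$, the algorithm $A'$ queries $u$ and passes to $A$ the answers
\begin{equation}\label{eq:answers}
h(u)\qquad\text{and}\qquad(\nabla h(u),0).
\end{equation}
Let $h$ be the function that Proposition~\ref{prop:cdhs} provides for $A'$, and let $(u_i,v_i)$, $i=1,\dots,N$, be the first queries of the simulation with this $h$. Draw $\theta$ independently of the seed of $A$. The points $v_i$ do not depend on $\theta$, so they are all $\theta$-typical with probability at least $\frac34$. Hence the event
\[
E=\big\{\|\nabla h(u_i)\|^2>2s^2\text{ and $v_i$ is $\theta$-typical, for }i=1,\dots,N\big\}
\]
has probability at least $\frac14$. By averaging, we can fix a value of $\theta$ for which $E$ has probability at least $\frac14$ with respect to the seed alone.

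Now let $f(u,v)=h(u)+\phi_\theta(v)$. Its gradient is $L$-Lipschitz, and $f(0)-\inf f\le D/2+D/2$. Define $\tilde f$ and $\tilde g$ by \eqref{eq:answers} when $v$ is $\theta$-typical, and let them be exact otherwise. Then \eqref{eq:noise} holds by \eqref{eq:typical}. On the event $E$, induction on $i$ shows that $A$, applied to this problem, makes the same first $N$ queries as in the simulation. At each of them,
\[
\|g(u_i,v_i)\|^2=\|\nabla h(u_i)\|^2+\|\nabla\phi_\theta(v_i)\|^2>2s^2+\eps_g^2-s^2=\eps^2 .\qedhere
\]
\end{proof}

For $\eps_f\le D$, $\kappa\le L$ and $c=\frac14$, this lower bound agrees with the leading term of \eqref{eq:safe} up to a numerical factor. It also agrees with that of \eqref{eq:complexity} when $\tilde B_k=0$. The restriction $\eps_g^2\le LD/8$ is mild, since $\|g(0)\|^2\le2LD$ for every function in the class. By letting $\eps$ decrease to $\eps_g$, we see that no bound independent of the dimension exists for tolerances $\eps\le\eps_g$. In this sense the coefficient $1$ in Theorem~\ref{thm:main} is optimal.

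\subsection{Lower Bounds for the Entire Sequence and the Returned Point}

The function error is absent from \eqref{eq:liminf} but present in \eqref{eq:limsup}. We now show that a deterministic method that is given neither $L$ nor $\eps_g$ cannot remove it from both.

\begin{theorem}[Necessity of the Term $\sqrt{L\eps_f}$]\label{thm:limsup}
Fix $\eps_f>0$. Consider a deterministic algorithm on $\R$ that generates an infinite sequence of query points $\{x_k\}$ from $\eps_f$ and the answers it receives. Suppose that $\inf_k|f'(x_k)|=0$ whenever $f$ is bounded, $f'$ is Lipschitz continuous, and \eqref{eq:noise} holds with $\tilde g=f'$. Then, for all $L>0$ and $0<\eps_g\le\sqrt{L\eps_f}$, there are a bounded function $f$ with $L$-Lipschitz derivative and approximations satisfying \eqref{eq:noise} for which
\[
\limsup_{k\to\infty}|f'(x_k)|\ge\sqrt{L\eps_f}-\eps_g/2 .
\]
\end{theorem}
\begin{proof}
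Let $G=\sqrt{L\eps_f}$, $\eta=\eps_g/2$ and $P=\eps_f/\eta$, and note that $P\ge2G/L$. The function
\[
T(x)=\max\{0,\ G-L\operatorname{dist}(x,P\mathbb Z)\}
\]
is $L$-Lipschitz and has period $P$. Its integral over a period is $G^2/L=\eps_f=\eta P$. Hence
\[
f(x)=\int_0^x(T(\xi)-\eta)\,d\xi
\]
also has period $P$. For $x\in[0,P]$, the value $f(x)$ is the difference of two numbers in $[0,\eps_f]$, so $|f|\le\eps_f$. The approximations $\tilde f=0$ and $\tilde g=T+\eta$ therefore satisfy \eqref{eq:noise}. Let $\{x_k\}$ be the query points for this problem.

We claim that these points are dense modulo $P$. If they are not, there is a nonempty open interval $I\subset(0,P)$ such that $I+P\mathbb Z$ contains no query point. Choose a Lipschitz function $\psi\ge0$ of period $P$ that vanishes outside $I+P\mathbb Z$ and has integral $2\eps_f$ over a period. The integral of $\tilde g$ over a period is also $2\eps_f$, so any antiderivative $h$ of $\tilde g-\psi$ has period $P$. For $x\le x'\le x+P$ we have
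\[
h(x')-h(x)\le\int_0^P\tilde g(\xi)\,d\xi=2\eps_f .
\]
Thus $\max h-\min h\le2\eps_f$, and we can choose the additive constant so that $|h|\le\eps_f$.

Apply the algorithm to $h$, with function values reported as $0$ and with exact derivatives. Since $h'(x_k)=\tilde g(x_k)$ for all $k$, the algorithm receives the same answers as before and generates the same points. But then $h'(x_k)\ge\eta>0$ for all $k$, contrary to the hypothesis. This proves the claim.

By density, a subsequence of $\{x_k\}$ tends to $0$ modulo $P$. Along it, $f'(x_k)$ tends to $G-\eta$.
\end{proof}

Finally, we show that the factor $2$ approached in Theorem~\ref{thm:out} is the best possible. Visiting a good point is thus strictly easier than identifying one.

\begin{proposition}[Necessity of the Factor 2]\label{prop:two}
Let $L,\eps_g>0$ and $\eps_f\ge2\eps_g^2/L$. Consider a deterministic algorithm on $\R$, possibly depending on these constants, that returns a point $\hat x$ after finitely many queries. There are a function $f$ with $L$-Lipschitz derivative and $|f|\le2\eps_g^2/L$, and approximations satisfying \eqref{eq:noise}, for which $|f'(\hat x)|=2\eps_g$.
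\end{proposition}
\begin{proof}
Let $\hat x$ be the point returned when $\tilde f=0$ and $\tilde g=\eps_g$ everywhere; these answers are admissible for the zero function. Define
\[
f(x)=\int_{\hat x}^x\max\{0,\ 2\eps_g-L|\xi-\hat x|\}\,d\xi .
\]
Then $|f|\le2\eps_g^2/L\le\eps_f$ and $0\le f'\le2\eps_g$, so the same answers are admissible for $f$. The algorithm again returns $\hat x$, and $f'(\hat x)=2\eps_g$.
\end{proof}

\section{Final Remarks}\label{sec:final}

We have shown that bounded errors in the function need not limit the accuracy of a trust region method. When the ratio test is applied to cycles of suitable length, with $c=\frac14$, the iterates satisfy
\[
\liminf_{k\to\infty}\|g_k\|\le\eps_g,\qquad\limsup_{k\to\infty}\|g_k\|\le\eps_g+4\sqrt{L\eps_f}.
\]
In the leading term of the complexity bound, the only effect of the function error is to replace $D$ by $D+4\eps_f$.

Some questions remain open. The best constant in front of $\sqrt{L\eps_f}$ lies between $1$ and $4$. We do not know whether the term $\eps_f$ in the complexity bound is needed when $\eps_f$ is much larger than $D$, nor whether the term in $L_B$ in \eqref{eq:complexity} is sharp without the safeguard. Our analysis is confined to bounded errors and to first-order stationarity, and it does not cover the probabilistic oracles or the second-order guarantees of \cite{CBS}. Lastly, all the results concern the worst case; we have not studied local convergence rates or carried out numerical experiments.

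\end{document}
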